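\documentclass[oneside,english]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Nonpositive flag curvature on three-manifolds]{Finsler metrics of nonpositive flag curvature on three-manifolds and graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we prove that a closed orientable $3$-manifold carries a Finsler metric of nonpositive flag curvature if and only if it carries a Riemannian metric of nonpositive sectional curvature. The same holds, in every dimension, for graph manifolds whose blocks are products of a surface and a torus. The Finsler metric need not be reversible, and no condition is imposed on its non-Riemannian curvatures. The main tool is an asymptotic conservation law for second differences of the squared distance. It implies that the stable norms of the boundary tori of a block are of class $C^2$, are mutually isometric, and have a reflection symmetry. We give examples that are excluded by this symmetry, but not by the convexity of the stable norm.
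\end{abstract}

\maketitle

\section{Introduction}

A basic problem of global Finsler geometry is to decide whether a curvature condition can be satisfied on more manifolds than its Riemannian counterpart. For nonpositive curvature the problem reads as follows. \emph{If a closed manifold carries a Finsler metric of nonpositive flag curvature, does it carry a Riemannian metric of nonpositive sectional curvature?} For surfaces the answer is yes, by the Cartan--Hadamard theorem. In higher dimensions it is yes under additional hypotheses on the metric. A Berwald metric of nonpositive flag curvature is affinely equivalent to a nonpositively curved Riemannian metric, \cite{Szabo81, IL19}. A metric of negative flag curvature on a closed manifold is Riemannian if either its flag curvature or its $S$-curvature is constant, \cite{AZ88, Shen05}. Without such hypotheses the problem has been, as far as we know, open already in dimension three.

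The Riemannian side of the three-dimensional problem is well understood. Leeb \cite{Leeb95} proved that Haken manifolds with a hyperbolic piece are nonpositively curved, while some closed graph manifolds are not. The graph manifolds that are were determined by Buyalo and Kobel'skii, see \cite{BS05}. The outcome is sensitive to a weakening of the curvature condition. Ivanov and Kapovitch \cite{IK14} showed that Riemannian metrics without focal points give no new closed $3$-manifolds, whereas metrics without conjugate points do, by the recent example \cite{OAI26}. The obstructions of \cite{CS86, IK14}, on solvable subgroups and on centralizers, have Finsler versions, but they do not distinguish between non-geometric graph manifolds.

In this work we settle the problem for closed orientable $3$-manifolds, in Theorem \ref{thm:3d}, and for graph manifolds with product blocks of any dimension, in Theorem \ref{thm:graph}. In both cases the answer is affirmative. We do not treat other manifolds of dimension four or more.

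The Riemannian arguments cannot simply be repeated, for two reasons. First, they rest on the flat torus theorem and on the splitting of minimal sets, which come from the convexity of the distance function. By \cite{IL19}, a Finsler distance is convex in the sense of Busemann only if the metric is Berwald. Second, the tori of a graph manifold now carry norms instead of inner products, and the natural compatibility conditions have more solutions among norms. We do not construct flats. Instead, we show that the norms satisfy further conditions, of second order, and these allow us to replace them by inner products.

The paper is organized in the following way. Section \ref{sec:frame} collects the estimates that follow from the convexity of the length of a Jacobi field. The main technical result is Theorem \ref{thm:line} of Section \ref{sec:line}: along a line that an isometry moves by a bounded amount, the second difference of the squared distance is asymptotically constant. In Section \ref{sec:norm} we identify this constant in terms of the Hessian of a stable norm. In Section \ref{sec:block} we use lines that pass from one abelian subgroup to another to compare these Hessians, and we integrate the resulting equation. Section \ref{sec:graph} contains the construction of the Riemannian metric and the two main theorems. The last section is devoted to examples.

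\section{The geometric framework} \label{sec:frame}

\subsection{Jacobi fields and distance estimates}

Let $M$ be a closed connected manifold of dimension at least two. Let $F$ be a Finsler metric on $M$, smooth off the zero section and strongly convex, but not necessarily reversible. In Sections \ref{sec:frame}--\ref{sec:block} we assume that $F$ has nonpositive flag curvature. We refer to \cite{BCS00} for the basic theory, and to \cite{Egloff97} for an earlier study of the asymptotic geometry of such metrics.

We denote by $X$ the universal cover of $M$, by $\Gamma$ the deck group, by $o\in X$ a base point, and by $d$ the Finsler distance on $X$. We lift to $X$ an auxiliary Riemannian metric on $M$, with norm $\|\cdot\|$ and distance $\rho$. By compactness, there is $c\geq 1$ such that the fundamental tensor of $F$ satisfies
\[
c^{-1}\|\xi\|\leq g_v(\xi,\xi)^{1/2}\leq c\|\xi\|, \qquad v\neq 0.
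\]
In particular $c^{-1}\rho\leq d\leq c\rho$. On unit vectors, $g_v$ is a uniformly Lipschitz function of $v$. Constants in the symbols $O(\cdot)$ may always depend on $M$ and on the two metrics.

By the Cartan--Hadamard theorem, \cite[Section 9.4]{BCS00}, two points $x,y\in X$ are joined by a unique geodesic $\sigma_{xy}:[0,1]\to X$. It is minimizing, depends continuously on $(x,y)$, and does so smoothly for $x\neq y$. We write $v^+(x,y)\in T_xX$ and $v^-(x,y)\in T_yX$ for its initial and terminal unit tangent vectors. A \emph{line} is a unit speed geodesic defined on $\R$.

Along a geodesic $\sigma$ we write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for $g_{\dot\sigma}$ and its norm. The covariant derivative along $\sigma$, denoted by a prime, preserves this inner product. A Jacobi field satisfies $J''+RJ=0$, where $R$ is self-adjoint and nonpositive. Therefore
\begin{equation} \label{jacobi}
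\tfrac12\left(|J|^2\right)''\geq |J'|^2,
\end{equation}
and $|J|$ is a convex function. Set $E=d^2/2$. The first variation formula gives $\partial_xE=-g_{\dot\sigma(0)}(\dot\sigma(0),\cdot)$, where $\sigma=\sigma_{xy}$. Differentiating in $y$ we obtain
\begin{equation} \label{mixed}
\partial_x\partial_yE(\xi,\eta)=-\langle\xi,J'(0)\rangle, \qquad \text{where } J(0)=0,\ J(1)=\eta.
\end{equation}
For a function $f$ on $X\times X$ we put
\[
[f](x,x';y,y')=f(x,y')+f(x',y)-f(x,y)-f(x',y').
\]

\begin{lem} \label{lem:basic}
There is a constant $C$ with the following properties.
\begin{itemize}
\item[i)] $\rho(\sigma_{xy}(\lambda),\sigma_{x'y'}(\lambda))\leq c^2\left((1-\lambda)\rho(x,x')+\lambda\rho(y,y')\right)$.
\item[ii)] $\|v^+(x,y)-v^+(x,y')\|\leq C\rho(y,y')/d(x,y)$, and similarly
\[ \|v^-(x,y)-v^-(x',y)\|\leq C\rho(x,x')/d(x,y). \]
\item[iii)] If $\rho(x,x')+\rho(y,y')<\rho(x,y)/2$, then
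\[
|[E](x,x';y,y')|+d(x,y)\,|[d](x,x';y,y')|\leq C\rho(x,x')\rho(y,y').
\]
\end{itemize}
\end{lem}
\begin{proof}
For i), join $x$ to $x'$ and $y$ to $y'$ by $\rho$-shortest paths $\alpha$, $\beta$, and apply convexity to the Jacobi fields of the variation $\sigma_{\alpha(s)\beta(s)}$. If $\alpha(s)=\beta(s)$ for some $s$, perturb the paths and pass to the limit.

If $J(0)=0$, convexity gives $|J'(0)|\leq|J(1)|$. Hence $\dot\sigma_{xy}(0)$ is a $c^2$-Lipschitz function of $y$. In the same way, $\dot\sigma_{xy}(1)$ is a $c^2$-Lipschitz function of $x$. Normalizing these vectors we obtain ii).

The estimate for $E$ in iii) follows by integrating \eqref{mixed} over $\alpha\times\beta$. The estimate for $d$ follows by integrating $\partial_xd(\cdot,y')-\partial_xd(\cdot,y)$ along $\alpha$, using $\partial_xd=-g_{v^+}(v^+,\cdot)$ and ii).
\end{proof}

For $w\in\Gamma$ we write $|w|_x=\rho(x,wx)$. By Lemma \ref{lem:basic} i), if $|w|_x,|w|_y\leq r$, then $|w|\leq c^2r$ along $\sigma_{xy}$. We will work with the first and second differences
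\begin{align*}
D_w(x,y)&=d(x,wy)-d(x,y)=d(w^{-1}x,y)-d(x,y),\\
Q_w(x,y)&=E(x,wy)+E(wx,y)-2E(x,y)=[E](x,wx;y,wy).
\end{align*}

\begin{lem} \label{lem:diff}
Assume that $|w|_x,|w|_y\leq r$.
\begin{itemize}
\item[i)] If $\rho(x,x'),\rho(y,y')\leq s$ and $d(x,y)$ is large compared with $r+s$, then
\begin{align*}
D_w(x,y)-D_w(x',y')&=O\left(s(r+s)/d(x,y)\right),\\
Q_w(x,y)-Q_w(x',y')&=O\left(s(r+s)\right).
\end{align*}
\item[ii)] If $x',y'$ lie on $\sigma_{xy}$, in this order, and $d(x',y')$ is large compared with $r$, then $D_w(x,y)-D_w(x',y')=O(r^2/d(x',y'))$.
\end{itemize}
\end{lem}
\begin{proof}
We have $D_w(x,y)-D_w(x',y)=[d](x,x';y,wy)$ and
\[ D_w(x',y)-D_w(x',y')=[d](x',w^{-1}x';y,y'). \]
Also, $[E]$ is additive in each pair of arguments, so that
\[
Q_w(x,y)=[E](x,x';y,wy)+[E](x',wx';y,wy)+[E](wx',wx;y,wy),
\]
and likewise in the second pair. Now i) follows from Lemma \ref{lem:basic} iii).

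For ii), the triangle inequality gives $D_w(x,y)\leq D_w(x',y)$. The geodesic from $x$ to $wy$ contains a point $x''$ with $\rho(x',x'')\leq c^2r$. The triangle inequality gives $D_w(x,y)\geq D_w(x'',y)$, and by i) the two bounds differ by $O(r^2/d(x',y))$. We then replace $y$ by $y'$ in the same way, using the second expression for $D_w$.
\end{proof}

\subsection{Translation lengths and stable norms}

The \emph{translation length} $\ell(w)=\lim_j d(x,w^jx)/j$ does not depend on $x$ and is invariant under conjugation. A shortest loop in the free homotopy class of $w\neq1$ lifts to an \emph{axis}, which is a line $\eta$ with $w\eta(t)=\eta(t+\ell(w))$. Hence $\ell(w)=\min_x d(x,wx)$, and these numbers have a positive lower bound for $w\neq 1$.

Let $A\cong\Z^m$ be a subgroup of $\Gamma$. We often write it additively, and we fix a Euclidean norm $|\cdot|$ on $A_\R=A\otimes\R$. On $A$ the function $\ell$ is subadditive and positively homogeneous, so it extends to a convex, positively homogeneous function $N=N_A$ on $A_\R$, the \emph{stable norm}. It is positive away from $0$, because there are nonzero lattice points arbitrarily close to any ray. In general $N(-u)\neq N(u)$. By subadditivity,
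\begin{equation} \label{stable}
N(a)\leq d(o,ao)=N(a)+o(|a|), \qquad a\in A.
\end{equation}
In particular, $\rho(ao,bo)$ is comparable with $|a-b|$.

The next two lemmas are known for Riemannian metrics without conjugate points, \cite{CS86, IK14}, and the Finsler case is noted in \cite{IK14}. In our setting the proofs are short. We write $C(S)$ for the centralizer of $S$ in $\Gamma$.

\begin{lem} \label{lem:cent}
For a finite set $S\subset\Gamma$ and $r>0$, the points $x$ such that $|w|_x\leq r$ for all $w\in S$ lie within bounded distance of the orbit $C(S)o$.
\end{lem}
\begin{proof}
Write $x=hx_0$, with $h\in\Gamma$ and $x_0$ in a fixed compact set. The tuple $(h^{-1}wh)_{w\in S}$ takes only finitely many values, so $h$ lies in finitely many cosets $C(S)h_i$.
\end{proof}

\begin{lem} \label{lem:hom}
For $z\in\Gamma\setminus\{1\}$, the formula $B_z(h)=\lim_{j\to\infty}D_h(o,z^jo)$ defines a homomorphism $B_z:C(z)\to\R$ with $B_z(z)=\ell(z)>0$.
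\end{lem}
\begin{proof}
If $x$ lies on an axis of $z$, then $D_h(x,z^jx)=d(h^{-1}x,z^jx)-j\ell(z)$ is bounded and non-increasing in $j$. For $h=z$ it equals $\ell(z)$. Since $h$ commutes with $z$, Lemma \ref{lem:diff} i) shows that $D_h(x',z^jy')$ has the same limit for all $x',y'\in X$. Additivity follows from $D_{hh'}(o,z^jo)=D_h(o,z^jh'o)+D_{h'}(o,z^jo)$.
\end{proof}

\section{Second differences along a line} \label{sec:line}

In a Minkowski space, if $w$ is a translation, then $Q_w(x,y)$ tends to $g_v(w,w)$ as $x$ and $y$ move apart along a line of direction $v$. In this section we prove a version of this fact for $X$. The essential point is that the limit is the same on all parts of the line.

\begin{thm} \label{thm:line}
Let $\gamma$ be a line and $w\in\Gamma$, with $|w|_{\gamma(t)}\leq r$ for all $t\in\R$. There is a number $W=W(\gamma,w)\geq c^{-2}\ell(w)$ such that
\begin{equation} \label{eq:line}
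Q_w(\gamma(s),\gamma(t))=W^2+O\left((t-s)^{-1/2}\right) \qquad \text{as } t-s\to\infty.
\end{equation}
The error term is uniform: it depends on $\gamma$ and $w$ only through $r$.
\end{thm}
\begin{proof}
In this proof the implied constants may depend on $r$.

We first construct the \emph{asymptotic directions}. Let $x$ and $y$ lie within a fixed distance of $\gamma(s)$ and $\gamma(t)$, with $t-s$ large. For $t'>t$, the geodesic from $x$ to $\gamma(t')$ passes within bounded distance of $y$, by Lemma \ref{lem:basic} i). Hence $v^+(x,\gamma(t'))=v^+(x,y)+O(1/(t-s))$, by Lemma \ref{lem:basic} ii). It follows that $v^+(\cdot,\gamma(t'))$ converges locally uniformly to a continuous vector field $V^+$ as $t'\to\infty$. In the same way, $v^-(\gamma(s'),\cdot)$ converges to a field $V^-$ as $s'\to-\infty$. For $x,y$ as above,
\begin{equation} \label{asym}
\begin{aligned}
v^+(x,y)&=V^+(x)+O(1/(t-s)),\\ v^-(x,y)&=V^-(y)+O(1/(t-s)).
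\end{aligned}
\end{equation}
Let $\theta^\pm(t)$ be the distance from $\gamma(t)$ to $w\gamma(t)$ in the continuous Riemannian metric $g^\pm=g_{V^\pm}$. Then $c^{-2}\ell(w)\leq\theta^\pm(t)\leq cr$.

Next we show that \emph{$\theta^+$ and $\theta^-$ are equal to the same constant}. Fix $s<t$, with $T=t-s$ large. Choose a piecewise $C^1$ path $\alpha:[0,1]\to X$ from $\gamma(s)$ to $w\gamma(s)$, of $g^+$-speed at most $\theta^+(s)+1/T$. Choose a path $\beta$ from $\gamma(t)$ to $w\gamma(t)$, of $g^-$-speed at most $\theta^-(t)+1/T$. Consider the geodesics
\[
\sigma_{ab}=\sigma_{\alpha(a)\beta(b)}, \qquad (a,b)\in[0,1]^2,
\]
and the Jacobi fields $J_1=\partial_a\sigma_{ab}$, $J_2=\partial_b\sigma_{ab}$. We have $J_1(1)=0$ and $J_2(0)=0$, so convexity and \eqref{asym} give
\begin{equation} \label{j12}
\begin{aligned}
|J_1(\lambda)|&\leq(1-\lambda)\left(\theta^+(s)+O(1/T)\right),\\
|J_2(\lambda)|&\leq\lambda\left(\theta^-(t)+O(1/T)\right).
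\end{aligned}
\end{equation}
Put $\tau=s+\lambda T$. The point $\sigma_{ab}(\lambda)$ lies within bounded distance of $\gamma(\tau)$. By \eqref{asym}, the unit tangent of $\sigma_{ab}$ at this point differs from $V^+$ by $O(1/(t-\tau))$, and from $V^-$ by $O(1/(\tau-s))$. The curve $a\mapsto\sigma_{aa}(\lambda)$ joins $\gamma(\tau)$ to $w\gamma(\tau)$. Estimating its length in the two metrics, we obtain
\begin{align*}
\theta^+(\tau)&\leq(1-\lambda)\theta^+(s)+\lambda\theta^-(t)+O(1/(t-\tau)),\\
\theta^-(\tau)&\leq(1-\lambda)\theta^+(s)+\lambda\theta^-(t)+O(1/(\tau-s)).
\end{align*}
Letting $t\to\infty$, with $s$ and $\tau$ fixed, we get
\[ \theta^+(\tau)\leq\theta^+(s), \qquad \theta^-(\tau)\leq\theta^+(s)+O(1/(\tau-s)). \]
Letting $s\to-\infty$, with $\tau$ and $t$ fixed, we get
\[ \theta^-(\tau)\leq\theta^-(t), \qquad \theta^+(\tau)\leq\theta^-(t)+O(1/(t-\tau)). \]
Thus $\theta^+$ is non-increasing and $\theta^-$ is non-decreasing. Letting $\tau\to\pm\infty$ in the other two inequalities gives $\sup\theta^-\leq\inf\theta^+$ and $\sup\theta^+\leq\inf\theta^-$. Hence $\theta^+\equiv\theta^-\equiv W$ for some constant $W$.

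We now prove that \emph{the inequalities \eqref{j12} are almost sharp}. They take the form
\begin{equation} \label{jm}
|J_1(\lambda)|\leq(1-\lambda)m, \qquad |J_2(\lambda)|\leq\lambda m, \qquad m=W+O(1/T).
\end{equation}
Set $J=J_1+J_2$, so that $|J|\leq m$. For $|e|<1$, let $\Delta_e$ be the part of the line $b-a=e$ inside the unit square. Complete it to a path from $(0,0)$ to $(1,1)$ by two pieces of the boundary of the square, each of length $|e|$. The map $(a,b)\mapsto\sigma_{ab}(1/2)$ sends this path to a curve from $\gamma(s+T/2)$ to $w\gamma(s+T/2)$, whose $g^+$-length is at least $W$. Therefore
\[
W\leq|e|\,m+\int_{\Delta_e}|J(1/2)|\,da+O(1/T).
\]
Since $\int_{\Delta_e}da=1-|e|$, this says that $\int_{\Delta_e}(m-|J(1/2)|)\,da=O(1/T)$. We integrate over $e$ and conclude that
\begin{equation} \label{delta}
\iint\delta\,da\,db=O(1/T), \qquad \text{where } \delta=m^2-|J(1/2)|^2\geq0.
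\end{equation}

Finally, we \emph{compute the second difference}. By \eqref{mixed},
\[
Q_w(\gamma(s),\gamma(t))=\iint\omega\,da\,db, \qquad \omega=\langle J_1(0),J_2'(0)\rangle.
\]
Fix $(a,b)$. The Wronskian of two Jacobi fields is constant, so for all $\lambda$
\begin{equation} \label{wronski}
\omega=\langle J,J_2'\rangle-\langle J',J_2\rangle=\langle J,J_2\rangle'-2\langle J',J_2\rangle.
\end{equation}
The function $m^2-|J|^2$ is concave and nonnegative on $[0,1]$, hence at most $2\delta$. By \eqref{jm} and the identity $\langle J,J_2\rangle=|J|^2-\langle J,J_1\rangle$, we have
\[
\lambda m^2-2\delta\leq\langle J,J_2\rangle(\lambda)\leq\lambda m^2.
\]
Let $\zeta(\lambda)=4\min(\lambda,1-\lambda)$, which has integral $1$. An integration by parts and the last estimate give
\[
\left|\int_0^1\zeta\,\langle J,J_2\rangle'\,d\lambda-m^2\right|\leq8\delta.
\]
From \eqref{jacobi} we obtain
\[
\int_0^1\zeta\,|J'|^2d\lambda\leq2\left(|J(0)|^2+|J(1)|^2-2|J(1/2)|^2\right)\leq4\delta.
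\]
We integrate \eqref{wronski} against $\zeta$ and use the Cauchy--Schwarz inequality for the last term. This yields $|\omega-m^2|\leq8\delta+4m\sqrt\delta$. Together with \eqref{delta}, it proves \eqref{eq:line}.
\end{proof}

\section{The stable norm of an abelian subgroup} \label{sec:norm}

In this section $A\cong\Z^m$, $m\geq2$, is a subgroup of $\Gamma$ that has finite index in its centralizer. We write $N$ for its stable norm and $\Lambda=N^2/2$. For $u\in A_\R$ we choose a nearest lattice point $[u]\in A$, and we put $o[u]=[u]\,o\in X$.

We first show that geodesics between points of the orbit $Ao$ are straight, up to a bounded error. For spaces with convex bicombings, compare \cite{DL16}.

\begin{lem} \label{lem:straight}
There is $r>0$ such that, for every $u\in A_\R$ with $N(u)=1$, some line $\gamma_u$ satisfies $\rho(\gamma_u(t),o[tu])\leq r$ for all $t\in\R$. Consequently, if $x$ and $y$ lie within distance $s$ of $o[u_0]$ and $o[u_1]$, then $\sigma_{xy}(\lambda)$ lies within distance $O(s+1)$ of $o[(1-\lambda)u_0+\lambda u_1]$.
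\end{lem}
\begin{proof}
The second statement follows from the first and Lemma \ref{lem:basic} i). For the first, by passing to limits, we may assume that $u=a/\ell(a)$ with $a\in A$.

Consider the geodesics from $a^{-j}o$ to $a^jo$. The displacement of each element of $A$ is constant on $Ao$. By Lemma \ref{lem:basic} i) and Lemma \ref{lem:cent}, applied to a basis of $A$, these geodesics lie within a distance $r_1$ of $Ao$ that does not depend on $a$. They also stay within bounded distance of an axis $\eta$ of $a$. Hence a subsequence converges to a line $\gamma$, within distance $r_1$ of $Ao$, for which $\rho(\gamma(t),\eta(t))$ is bounded. Choose $b(t)\in A$ with $\rho(\gamma(t),b(t)o)\leq r_1$. Then $b(t)-tu$ is bounded, and we have to make the bound independent of $a$.

Fix $t_0\in\R$ and $\tau>0$, and put $b=b(t_0+\tau)-b(t_0)$. The lines $t\mapsto b\gamma(t_0+t)$ and $t\mapsto\gamma(t_0+\tau+t)$ stay at bounded distance from each other, and at $t=0$ this distance is at most $2r_1$. Apply Lemma \ref{lem:basic} i) on $[0,T]$ and let $T\to\infty$. We see that the distance is at most $2c^2r_1$ for all $t\geq0$. Therefore
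\[
|b+b(t_0+t)-b(t_0+\tau+t)|\leq r_2, \qquad t\geq0,
\]
with $r_2$ independent of $a$. We sum over $t=0,\tau,\dots,(j-1)\tau$, divide by $j$, and let $j\to\infty$. This gives $|b-\tau u|\leq r_2$. Hence $|b(t)-b(0)-tu|\leq r_2$ for all $t$, and we take $\gamma_u=b(0)^{-1}\gamma$.
\end{proof}

Let $N(u)=1$. We say that a line $\gamma$ \emph{follows $u$ forward}, respectively \emph{backward}, if $\rho(\gamma(t),o[tu])$ is bounded for $t\geq0$, respectively for $t\leq0$. The next theorem expresses the first two derivatives of the stable norm through the differences $D_w$ and $Q_w$.

\begin{thm} \label{thm:norm}
The function $\Lambda$ is of class $C^2$ on $A_\R\setminus\{0\}$ and its Hessian is positive definite. Moreover, for $w\in A$ and $N(u)=1$, the following hold.
\begin{itemize}
\item[i)] If $a_j\in A$, $|a_j|\to\infty$ and $a_j/N(a_j)\to u$, then $D_w(o,a_jo)\to dN_u(w)$. In particular, $B_z=dN_z$ on $A$, for $z\in A\setminus\{0\}$.
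\item[ii)] If $|w|$ is bounded along a line $\gamma$ that follows $u$ forward or backward, then
\[
\Hess\Lambda_u(w,w)=\lim_{K\to\infty}\frac{W(\gamma,w^K)^2}{K^2}.
\]
\end{itemize}
\end{thm}
\begin{proof}
Fix $w\neq0$. Implied constants may depend on $w$, but they depend on the integer $K\geq1$ only where this is indicated. Put $f(a)=E(o,ao)$ and
\[
Q_K(a)=Q_{w^K}(o,ao)=f(a+Kw)+f(a-Kw)-2f(a).
\]
Along $\gamma_u$ the displacement of $w^K$ is $O(K)$, uniformly in $u$. Write $W_K(u)=W(\gamma_u,w^K)$. By Theorem \ref{thm:line} and Lemma \ref{lem:diff} i), if $a-Tu=O(1)$ and $T$ is large in terms of $K$, then
\begin{equation} \label{qk}
Q_K(a)=W_K(u)^2+O(K)+O_K(T^{-1/2}).
\end{equation}
If $|u-u'|\leq1/T$, the same $a$ serves for both $u$ and $u'$. Thus for each $K$ there is $\delta_K>0$ such that
\begin{equation} \label{wk}
W_K(u')^2=W_K(u)^2+O(K) \qquad \text{whenever } |u-u'|\leq\delta_K.
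\end{equation}

For every positive integer $L$ we have the identity
\[
Q_{LK}(a)=\sum_{|j|<L}(L-|j|)\,Q_K(a+jKw),
\]
in which the coefficients add up to $L^2$. Take $a=[Tu]$ and $L=\lfloor\varepsilon T/K\rfloor$, where $\varepsilon>0$ is small in terms of $K$. By \eqref{qk} and \eqref{wk}, for large $T$ each term $Q_K(a+jKw)$ equals $W_K(u)^2+O(K)$. We divide by $(LK)^2$, let $T\to\infty$ and use \eqref{stable}. The result is
\begin{equation} \label{second}
\frac{\Lambda(u+\varepsilon w)+\Lambda(u-\varepsilon w)-2\Lambda(u)}{\varepsilon^2}=\frac{W_K(u)^2}{K^2}+O(1/K),
\end{equation}
for all $0<\varepsilon\leq\varepsilon_K$ and all $u$ with $N(u)=1$.

Since $K$ is arbitrary, the left hand side of \eqref{second} is uniformly Cauchy as $\varepsilon\to0$. By homogeneity it converges locally uniformly on $A_\R\setminus\{0\}$, so the distributional derivative $\partial_w^2\Lambda$ is continuous there. We apply this to the elements of a basis of $A$ and to their pairwise sums, and conclude that $\Lambda$ is of class $C^2$. Formula \eqref{second} now gives
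\begin{equation} \label{hess}
\Hess\Lambda_u(w,w)=\lim_{K\to\infty}\frac{W_K(u)^2}{K^2}\geq c^{-4}N(w)^2.
\end{equation}
The inequality extends to all $w\in A_\R$ by homogeneity and density. Hence the Hessian is positive definite.

To prove i), put $T=N(a_j)$ and let $\varepsilon>0$ be small. Repeated use of Lemma \ref{lem:diff} i) gives $D_w(o,w^ia_jo)=D_w(o,a_jo)+O(\varepsilon)$ for $0\leq i\leq\varepsilon T$. We sum over $i$, divide by $T$ and use \eqref{stable}. As $j\to\infty$, this yields
\[
N(u+\varepsilon w)-N(u)=\varepsilon D_w(o,a_jo)+O(\varepsilon^2)+o(1).
\]
Letting first $j\to\infty$ and then $\varepsilon\to0$, we obtain i).

To prove ii), suppose that $\gamma$ follows $u$ forward. By Lemma \ref{lem:diff} i), the numbers $Q_{w^K}(\gamma(0),\gamma(T))$ and $Q_{w^K}(\gamma_u(0),\gamma_u(T))$ differ by $O(K)$ for large $T$, with a constant that may depend on $\gamma$. Hence $W(\gamma,w^K)^2=W_K(u)^2+O(K)$, and \eqref{hess} applies. If $\gamma$ follows $u$ backward, we use the interval $[-T,0]$ instead.
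\end{proof}

\section{The case of a large centralizer} \label{sec:block}

In this section $Z\cong\Z^k$, $k\geq1$, is a subgroup of $\Gamma$ whose centralizer has the form $G=P\times Z$, with $P$ a nonabelian free group. For $h\in P\setminus\{1\}$ we put $A_h=\langle h\rangle\times Z$. This group has finite index in its centralizer, so Section \ref{sec:norm} applies to it. We denote its stable norm by $N_h$, defined on $V_h=\R h\oplus Z_\R$, and we put $\Lambda_h=N_h^2/2$. On $Z_\R$ all these norms restrict to the stable norm $N$ of $Z$.

In Riemannian geometry, the norms $N_h$ are tied together by the product structure of the minimal set of $Z$. The next theorem is our substitute for that structure. Here, as before, a norm need not be symmetric.

\begin{thm} \label{thm:block}
There are a homomorphism $p:G\to Z_\R$ extending the inclusion of $Z$, a norm $\Phi$ on $\R\times Z_\R$ with $\Phi(-t,z)=\Phi(t,z)$, and numbers $\lambda_h>0$, such that
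\begin{equation} \label{eq:block}
N_h(th+z)=\Phi\left(\lambda_ht,\,z+t\,p(h)\right)
\end{equation}
for all $h\in P\setminus\{1\}$, $t\in\R$ and $z\in Z_\R$.
\end{thm}
\begin{proof}
Put $\varphi_h(z)=N_h(h+z)$ and
\[
\Omega=\{q\in Z_\R^*:\ q(z)<N(z) \text{ for all } z\neq0\}.
\]
By Theorem \ref{thm:norm}, $\varphi_h$ is of class $C^2$ with positive definite Hessian. Also, $\varphi_h-N$ is bounded. Thus $d\varphi_h$ is an injective local diffeomorphism with values in $\overline\Omega$, and hence in $\Omega$. It is onto $\Omega$, because $\varphi_h-q$ has a minimum for every $q\in\Omega$. We denote its inverse by $z_h:\Omega\to Z_\R$.

Let $h_1,h_2\in P$ be elements that do not commute. We abbreviate the index $h_i$ to $i$. The main step is to prove that
\begin{equation} \label{ode}
(\varphi_1\Hess\varphi_1)(z_1(q))=(\varphi_2\Hess\varphi_2)(z_2(q)), \qquad q\in\Omega.
\end{equation}
For this we construct a \emph{line that passes from $A_1$ to $A_2$}. Fix $q\in\Omega$ and put $x_j=h_1^{-j}o$. By \eqref{stable}, the function $z\mapsto d(x_j,h_2^jzo)-q(z)$ has a minimum on $Z$. Let $y_j\in h_2^jZo$ be a point where it is attained. The elements $h_1^jh_2^j$ of $P$ are pairwise distinct, so $d(x_j,y_j)\to\infty$. For $w\in Z$, minimality gives
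\[
D_w(x_j,w^{-1}y_j)\leq q(w)\leq D_w(x_j,y_j).
\]
By Lemma \ref{lem:diff} i), it follows that $D_w(x_j,y_j)\to q(w)$.

By Lemma \ref{lem:basic} i) and Lemma \ref{lem:cent}, the geodesics $\sigma_{x_jy_j}$ lie within a fixed distance of $Go$. We approximate each of them, at unit time intervals, by points of this orbit, and project the corresponding elements of $G$ to $P$. We obtain a sequence from $h_1^{-j}$ to $h_2^j$ in the Cayley tree of $P$, with uniformly bounded jumps. As $j\to\infty$, its endpoints converge to different ends of the tree. Therefore the sequence passes within bounded distance of $1$, and $\sigma_{x_jy_j}$ passes within bounded distance of $Zo$.

We translate $\sigma_{x_jy_j}$ by an element of $Z$, which does not change $D_w$ for $w\in Z$. We may then assume that it contains a point $o_j$ with $\rho(o,o_j)$ bounded, and that
\[
x_j=a_j^{-1}o, \quad y_j=b_jo, \qquad a_j\in h_1^jZ,\quad b_j\in h_2^jZ.
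\]
By both parts of Lemma \ref{lem:diff}, for every $w\in Z$,
\[
D_w(o,a_jo)=D_w(x_j,o)\to q(w), \qquad D_w(o,b_jo)\to q(w).
\]
Passing to a subsequence, we have $a_j/N_1(a_j)\to u_1\in V_1$ and $b_j/N_2(b_j)\to u_2\in V_2$. By Theorem \ref{thm:norm} i), the differential of $N_i$ at $u_i$ restricts to $q$ on $Z_\R$. If $u_i$ belonged to $Z_\R$, we would have $q(u_i)=N(u_i)$, which contradicts $q\in\Omega$. Since the coefficient of $h_i$ in $u_i$ is nonnegative, $u_i$ is a positive multiple of $h_i+z_i(q)$.

We parametrize the geodesics by arc length from $o_j$. A further subsequence converges to a line $\gamma$, along which every $w\in Z$ has bounded displacement. By Lemma \ref{lem:straight}, $\gamma$ follows $u_1$ backward and $u_2$ forward. We apply Theorem \ref{thm:norm} ii) to $A_1$ and to $A_2$, with the same line $\gamma$, and obtain
\[
\Hess(\Lambda_1)_{u_1}(w,w)=\Hess(\Lambda_2)_{u_2}(w,w), \qquad w\in Z.
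\]
The restriction of $\Hess(\Lambda_i)_{u_i}$ to $Z_\R$ is $(\varphi_i\Hess\varphi_i)(z_i(q))+q\otimes q$. This proves \eqref{ode}.

Next we \emph{integrate the equation} \eqref{ode}. The $C^1$ map $\psi=z_2\circ d\varphi_1$ satisfies $d\varphi_2\circ\psi=d\varphi_1$. Differentiating this relation and using \eqref{ode}, we get
\[
d\psi=\mu\operatorname{Id}, \qquad \mu=\frac{\varphi_2\circ\psi}{\varphi_1}.
\]
Then $d(\varphi_2\circ\psi)=\mu\,d\varphi_1$, and so $\mu$ is a positive constant. Hence $\psi(z)=\mu z+z_0$ and $\varphi_2(\mu z+z_0)=\mu\varphi_1(z)$. Define a linear map $L:V_1\to V_2$ by $L|_{Z_\R}=\operatorname{Id}$ and $Lh_1=(h_2+z_0)/\mu$. It maps the closed half-space $H_1=\R_{\geq0}h_1+Z_\R$ onto the corresponding half-space $H_2$, and
\begin{equation} \label{half}
N_2\circ L=N_1 \quad \text{on } H_1.
\end{equation}
Given any two nontrivial elements of $P$, there is a third that commutes with neither. By composition, a map $L$ with these properties exists for all $h_1,h_2\in P\setminus\{1\}$.

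We now obtain the \emph{reflection symmetry}. Fix $z_*\in Z_\R\setminus\{0\}$. This point lies on the boundary of $H_1$, and both sides of \eqref{half} are of class $C^2$ near it. Therefore $L$ is an isometry for the inner products $\Hess(\Lambda_1)_{z_*}$ and $\Hess(\Lambda_2)_{z_*}$.

For $h_1=h$ and $h_2=h^{-1}$ we have $V_1=V_2=V_h$. The map $L$ fixes the hyperplane $Z_\R$ pointwise and interchanges its sides, so it is the orthogonal reflection in $Z_\R$. Being an involution, it preserves $N_h$ on the whole of $V_h$. Define $p(h)\in Z_\R$ by requiring that $e_h=h-p(h)$ be orthogonal to $Z_\R$. Then $N_h(te_h+z)$ is even in $t$. For a general pair, $L$ maps $e_{h_1}$ to a positive multiple of $e_{h_2}$. Thus \eqref{half} gives \eqref{eq:block}, where $\Phi(t,z)=N_{h_0}(te_{h_0}+z)$ for one fixed $h_0$.

It remains to show that \emph{$p$ is a homomorphism}. Put $p(1)=0$ and $p(hz)=p(h)+z$ for $h\in P$, $z\in Z$. For $z\in Z\setminus\{0\}$, the reflection symmetry gives $d(N_h)_z(e_h)=0$. By Theorem \ref{thm:norm} i), this means that $B_z=dN_z\circ p$ on $G$. The covectors $dN_z$, $z\in Z\setminus\{0\}$, separate the points of $Z_\R$, since $dN_z(w)>0$ when the direction of $z$ is close to that of $w\neq0$. Each $B_z$ is a homomorphism, by Lemma \ref{lem:hom}, and hence so is $p$.
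\end{proof}

A norm on a finite-dimensional space $V$ determines its \emph{Binet--Legendre} inner product, \cite{MT12}. Up to a factor that depends only on the dimension, this is the dual of the inner product on $V^*$ obtained by averaging $\xi(v)\eta(v)$ over the unit ball. Linear isometries between norms are isometries between these inner products. In particular, the inner product of $\Phi$ is invariant under $(t,z)\mapsto(-t,z)$, so its two factors are orthogonal. Theorem \ref{thm:block} therefore has the following consequence.

\begin{cor} \label{cor:euclid}
There are a Euclidean norm $|\cdot|_Z$ on $Z_\R$ and numbers $l_h>0$ such that, for all $h\in P\setminus\{1\}$, the Binet--Legendre quadratic form of $N_h$ is
\[
th+z\ \longmapsto\ l_h^2t^2+|z+t\,p(h)|_Z^2.
\]
\end{cor}

The point is that $|\cdot|_Z$ does not depend on $h$, and that $p$ is a homomorphism.

\section{Graph manifolds and the three-dimensional case} \label{sec:graph}

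In this section we use Corollary \ref{cor:euclid} to construct Riemannian metrics. The gluing procedure is that of Leeb \cite{Leeb95}, and of Buyalo and Kobel'skii \cite{BK00} in higher dimensions. What is new is the source of the compatible flat metrics on the tori.

\begin{defn} \label{def:graph}
Let $k\geq1$. A \emph{block} is a product $S\times T^k$, where $S$ is a compact connected orientable surface with nonempty boundary and $\chi(S)<0$. Its \emph{fibre subgroup} is $\pi_1(T^k)$. A \emph{graph manifold with product blocks} is a closed connected manifold of dimension $k+2$ obtained from finitely many blocks by gluing their boundary tori in pairs. The gluing maps are affine diffeomorphisms that do not match the fibre subgroups.
\end{defn}

\begin{thm} \label{thm:graph}
A graph manifold with product blocks carries a Finsler metric of nonpositive flag curvature if and only if it carries a Riemannian metric of nonpositive sectional curvature.
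\end{thm}
\begin{proof}
Only the direct implication needs a proof. Let $S\times T^k$ be a block. Its fundamental group $G=P\times Z$, with $P=\pi_1(S)$ and $Z=\pi_1(T^k)$, is a vertex stabilizer in the Bass--Serre tree of the decomposition.

We first check that $C(Z)=G$. The group $Z$ fixes all edges at the corresponding vertex. Suppose that it fixes two different edges at a neighbouring vertex. The peripheral subgroups of a surface with $\chi<0$ form a malnormal family, so $Z$ lies in the fibre subgroup $Z'$ of that vertex. Both $Z$ and $Z'$ are direct summands of rank $k$ of the edge group. Hence $Z=Z'$, contrary to Definition \ref{def:graph}. Thus the fixed set of $Z$ is the star of the original vertex, and $C(Z)$ fixes the centre of this star. It follows that $C(Z)=G$, and Section \ref{sec:block} applies.

On each torus $\mathcal T$ of the decomposition we put the translation invariant metric $g_{\mathcal T}$ given by the Binet--Legendre inner product of the stable norm of $\pi_1(\mathcal T)$. Since $\ell$ is invariant under conjugation, this metric does not depend on a base point or on the side from which $\mathcal T$ is viewed. We show that these metrics extend to each block.

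Let $h_1,\dots,h_m\in P$ represent the boundary circles of $S$. We use a coordinate $t\in\R/\Z$ on each circle, and $x\in T^k=Z_\R/Z$ on the fibre. By Corollary \ref{cor:euclid}, the metric on the $i$-th boundary torus is
\[
g_{\mathcal T_i}=l_i^2\,dt^2+|dx+p(h_i)\,dt|_Z^2, \qquad l_i=l_{h_i}.
\]
Since $p$ is a homomorphism, there is a closed $Z_\R$-valued $1$-form $\vartheta$ on $S$ whose periods are given by $p$. We can choose it equal to $p(h_i)\,dt$ on a collar of the $i$-th circle.

There is also a metric $g_S$ of nonpositive curvature on $S$ that equals $ds^2+l_i^2dt^2$ near the $i$-th circle. Indeed, for small $\varepsilon>0$ put $f_0=\cosh(\varepsilon/2)$, and take a hyperbolic metric with geodesic boundary circles of lengths $l_i/f_0$. By the collar lemma, these circles have disjoint collars of width $2\varepsilon$. In these collars we replace the warping function $\cosh s$ by a smooth convex function that equals $f_0$ near $s=0$ and equals $\cosh s$ for $s\geq\varepsilon$.

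The metric
\[
g_S+|dx+\vartheta|_Z^2
\]
on $S\times T^k$ is locally isometric to the product of $g_S$ with a Euclidean space, because $\vartheta$ is closed. So it has nonpositive sectional curvature. Near each boundary torus it equals $ds^2+g_{\mathcal T_i}$. The gluing maps are isometries of these tori, and hence the metrics on the blocks define a smooth metric on the whole manifold.
\end{proof}

To pass to arbitrary $3$-manifolds we use the geometrization theorem, see \cite{AFW15}, together with three known results. They concern a closed, orientable, irreducible $3$-manifold $M$ that is not geometric.
\begin{itemize}
\item[$(T_1)$] If the torus decomposition of $M$ has a hyperbolic piece, then $M$ carries a Riemannian metric of nonpositive sectional curvature, \cite{Leeb95}.
\item[$(T_2)$] If all pieces are Seifert fibred, then $M$ is finitely covered by a graph manifold with product blocks, \cite{KL98}.
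\item[$(T_3)$] If a finite cover of $M$ carries a Riemannian metric of nonpositive sectional curvature, then so does $M$, \cite{KL96}.
\end{itemize}

\begin{thm} \label{thm:3d}
A closed orientable $3$-manifold carries a Finsler metric of nonpositive flag curvature if and only if it carries a Riemannian metric of nonpositive sectional curvature.
\end{thm}
\begin{proof}
Let $M$ be connected and carry such a Finsler metric. Then so do all its finite covers. The universal cover is $\R^3$, so $M$ is irreducible and aspherical.

If $M$ is not geometric, the conclusion follows either from $(T_1)$, or from $(T_2)$, Theorem \ref{thm:graph} and $(T_3)$.

If $M$ is geometric, we have to exclude the geometries $\mathrm{Nil}$, $\widetilde{\mathrm{SL}}_2$ and $\mathrm{Sol}$, since the remaining aspherical geometries $\mathbb E^3$, $\mathbb H^3$ and $\mathbb H^2\times\R$ are nonpositively curved. In the first two cases, a finite cover of $M$ is an oriented circle bundle with nonzero Euler number. Its fibre $z$ is a nontrivial central element that has finite order in homology, which contradicts Lemma \ref{lem:hom}. In the third case, a finite cover is a torus bundle with Anosov monodromy. The monodromy acts by conjugation, so it preserves the stable norm of the fibre. This is impossible, because its powers are unbounded.
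\end{proof}

Every criterion for nonpositive curvature of closed orientable $3$-manifolds now applies to Finsler metrics. For instance, by Liu's theorem \cite{Liu13}, a closed orientable aspherical graph $3$-manifold carries a Finsler metric of nonpositive flag curvature if and only if its fundamental group virtually embeds in a right-angled Artin group. Combining Theorem \ref{thm:3d} with the example of \cite{OAI26}, we also obtain the following.

\begin{cor}
There is a closed orientable $3$-manifold that carries a Riemannian metric without conjugate points, but no Finsler metric of nonpositive flag curvature.
\end{cor}

\section{Examples} \label{sec:ex}

\subsection{Manifolds that are excluded by the reflection symmetry}

Let $S$ be a torus with one hole. Take two copies of $S\times S^1$, with boundary classes $h_1,h_2$ and fibre classes $z_1,z_2$. For an integer $a\neq0$, let $M_a$ be the closed orientable manifold obtained from the gluing
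\[
h_2=z_1, \qquad z_2=h_1+az_1.
\]
Suppose that $M_a$ carries a Finsler metric of nonpositive flag curvature, and let $N$ be the stable norm of the gluing torus. Each $h_i$ is a commutator in its block, so every homomorphism from the group of the block to $\R$ vanishes on it.

Lemma \ref{lem:hom} and Theorem \ref{thm:norm} i) give the first order conditions
\[
dN_{z_1}(h_1)=0, \qquad dN_{z_2}(h_2)=0.
\]
These can be satisfied by a smooth, strongly convex, symmetric norm. In the basis $(h_1,z_1)$, consider the rectangle $[-\varepsilon,\varepsilon]\times[-1,1]$, with $\varepsilon|a|<1$. It is enough to inscribe in it a centrally symmetric oval of positive curvature that touches the sides at $\pm z_1$ and $\pm\varepsilon z_2$.

Theorem \ref{thm:block} says more: $N$ is invariant under the two reflections $r_i$ defined by $r_i(z_i)=z_i$ and $r_i(h_i)=-h_i$. We compute
\[
r_1r_2(z_1)=-z_1, \qquad r_1r_2(h_1)=-h_1+2az_1.
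\]
The powers of $r_1r_2$ are unbounded, so it preserves no norm. Hence $M_a$ carries no Finsler metric of nonpositive flag curvature.

\subsection{Stable norms that are not Euclidean}

The passage to the Binet--Legendre inner product in Corollary \ref{cor:euclid} cannot be omitted. Let $M'$ be a three-dimensional graph manifold with product blocks, with a Riemannian metric of nonpositive curvature. Then $M=M'\times S^1$ is a graph manifold with product blocks, for $k=2$. Choose a smooth, strongly convex norm on $\R^3\times\R$ that is invariant under $O(3)$, and write it as $\phi(|v|,\tau)$. The same formula defines a Finsler metric on $M$. It is affinely equivalent to the Riemannian product metric, and so it has nonpositive flag curvature, by \cite{IL19}. If $\mathcal T$ is a torus of $M'$, with Euclidean stable norm $N'$, then the stable norm of $\mathcal T\times S^1$ is $\phi(N'(v),\tau)$. For a general $\phi$, this norm is neither Euclidean nor symmetric.

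\end{document}
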